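# The Strauss exponent for strongly damped waves: general data, the critical power, and the sharp lifespan

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}-\Delta u-\Delta u_t=|u|^p$ on $\mathbb R^n$, $n\ge4$, with no symmetry assumption. We prove that small data global existence holds if and only if $p\ge p_S(n)$, the Strauss exponent. In particular, the critical power belongs to the existence range, unlike for the undamped wave equation. For every subcritical power we also determine the lifespan up to multiplicative constants. The blow-up proof uses a heat kernel travelling along the light cone as a test function.

## 1. Introduction

Consider
$$
\mathcal Lu:=u_{tt}-\Delta u-\Delta u_t=|u|^p,\qquad (u,u_t)|_{t=0}=(\varepsilon f,\varepsilon g),\qquad x\in\mathbb R^n. \tag{1}
$$
Throughout, $f,g\in W^{2,\infty}$ are real, and their derivatives of order $0,1,2$ decay faster than every power of $|x|$. Let $T_\varepsilon$ be the lifespan of the bounded mild solution (see §2). Let $p_S(n)$ be the positive root of $(n-1)p^2-(n+1)p-2=0$.

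### Previous results

The question of the critical exponent for (1) goes back to D'Abbicco and Reissig [DR]. They proved small data global existence for $p>1+\frac3{n-1}$ with $p\ge2$ and $(n-4)p\le n$. Nonexistence was known for $p\le\frac{n+1}{n-1}$.

In 2026, global existence with $f=0$ was extended to $p>\frac{n+1}{n-1}+\frac13$. This threshold was shown to be sharp for $n=2,3$ by using positivity of the fundamental solution. We quote these results from [C, §1], where they are references [4, 5, 8].

For $n\ge4$ the best result is due to Chen [C] and concerns **radial**, compactly supported data. It gives small data global existence for $p>p_S(n)$, and blow-up for $p<p_S(n)$ for data of any size with $\int g>0$. The case $p=p_S(n)$ is stated there as open, even for radial data. Non-radial data were not covered anywhere in the range $\frac{n+1}{n-1}<p\le\frac{n+1}{n-1}+\frac13$. We know of no earlier sharp lifespan estimate for $n\ge4$.

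### New results

**Theorem 1.** *Let $n\ge4$ and $p\ge p_S(n)$. Then $T_\varepsilon=\infty$ for all sufficiently small $\varepsilon$.*

By contrast, the critical power gives blow-up for the undamped wave equation [YZ, Zo] and for frictional damping [Z].

To state the lifespan, put
$$
m=\frac{n-1}2,\quad \alpha=n-mp,\quad \nu=m-\frac1p,\quad \mu=n-1-\frac2{p-1},\quad \delta=\frac{2m}{p+1}.
$$
Direct computation gives
$$
\Gamma:=1+\frac1p-m(p-1)=\alpha-\nu=(p-1)(\nu-\mu)=(p+1)(\delta-\nu), \tag{2}
$$
and $\Gamma$ has the sign of $p_S(n)-p$. Define
$$
a_0=0,\qquad a_{j+1}=\alpha+\frac p2(a_j-\nu). \tag{3}
$$

**Theorem 2.** *Let $n\ge4$ and $1<p<p_S(n)$, or let $n=3$ and $1<p<7/3$. Let $k$ be the first index with $a_k>\nu$. Set $\iota=1$ if $a_{k-1}=\nu$, and $\iota=0$ otherwise. If $\int g\,dx>0$, then for all sufficiently small $\varepsilon>0$,*
$$
T_\varepsilon\approx\Big(\varepsilon^{p^k}\big(\log\tfrac1\varepsilon\big)^{\iota}\Big)^{-1/(a_k-\mu)},
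$$
*with constants depending only on $n,p,f,g$.*

The index $k$ exists. Indeed, $a_j=a_1\sum_{i<j}(p/2)^i$ with $a_1=\Gamma+\nu(1-p/2)$. If $p<2$, then $a_1>0$ and $a_j\to\nu+\Gamma/(1-p/2)>\nu$. If $p\ge2$, then $n=3$, $a_1=(7-3p)/2>0$ and $a_j\to\infty$. In both cases $(a_j)$ is strictly increasing.

For example, $T_\varepsilon\approx\varepsilon^{-12/17}$ for $(n,p)=(4,\frac32)$, and $T_\varepsilon\approx\varepsilon^{-4}/\log\frac1\varepsilon$ for $(n,p)=(3,2)$.

### Ideas and their sources

For frictional damping, Lai and Zhou [LZ1] overcame the lack of a positive fundamental solution in dimensions $n\ge4$ by testing against the heat kernel. For (1), diffusion takes place across the wave front. We therefore test against a derivative of the one-dimensional heat kernel moving at unit speed, averaged over directions as the exponentials are in [YZ]. This gives a recursion for $\iint|u|^p$, which we compare with an a priori bound as in [Z]. Chen's radial proof also uses such a recursion, with a different test function and scale.

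Existence rests on a dyadic endpoint form of the weighted Strichartz estimates of [GLS] and [T]. As in [LZ2], its $L^2$ part comes from a multiplier identity. The damping erases all layers near the cone that are thinner than $\sqrt t$. This is what gives global existence at the critical power.

**Notation.** From now on $n\ge3$, and $\ell(T)=1+\log T$. Fix an even function $\chi\in C_c^\infty([-1,1])$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. For $t\ge0$ set
$$
R=1+t+|x|,\qquad d=\big|t-|x|\big|+\sqrt R.
$$
Both functions are Lipschitz. In §§2–4 we fix $q$ with $2<q<2+2/m$. By (2), $q=p+1$ is allowed whenever $1<p\le p_S(n)$.

## 2. The fundamental solution

The fundamental solution $K$ is given by $\widehat K(t,\xi)=y(t,|\xi|^2)$, where $y''+zy'+zy=0$, $y(0)=0$, $y'(0)=1$. The function $y$ is entire in $z$. For $r=|\xi|<2$,
$$
\widehat K=e^{-tr^2/2}\frac{\sin t\omega(r)}{\omega(r)},\qquad \omega(r)=r\sqrt{1-r^2/4}.
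$$
Write $K=K_{\rm lo}+K_{\rm hi}$, where
$$
K_{\rm lo}=\sum_{\lambda=1,\frac12,\frac14,\dots}K_\lambda,\qquad \widehat K_\lambda=\big(\chi(r/\lambda)-\chi(2r/\lambda)\big)\widehat K .
$$

For $\phi\in C_c^\infty([\frac14,1])$ and $t\ge0$ we use the standard estimate
$$
\Big|\int e^{ix\cdot\xi\pm it|\xi|}\phi(|\xi|)\,d\xi\Big|\lesssim_N\|\phi\|_{C^{N+n}}(1+t+|x|)^{-m}(1+|t-|x||)^{-N}. \tag{4}
$$
To see it for $|x|\ge1$, write the Fourier transform of surface measure as $\sum_\pm e^{\pm i|x|}c_\pm(|x|)$ with symbols $c_\pm$ of order $-m$, and integrate by parts in $|\xi|$. For $|x|\le1$, integrate by parts directly.

**Lemma 3.** *For every $N$ the following hold.*

*(a) We have $\widehat K_\lambda=\lambda^{-1}\operatorname{Re}[e^{itr}\phi_{\lambda,t}(r/\lambda)]$, where $\phi_{\lambda,t}$ is supported in $[\frac14,1]$ and $\|\phi_{\lambda,t}\|_{C^N}\lesssim e^{-ct\lambda^2}$. Moreover,*
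$$
|K_\lambda|\lesssim(\lambda/R)^m(1+\lambda d)^{-N},\qquad |K_{\rm lo}|\lesssim(Rd)^{-m}.
$$

*(b) $|K_{\rm hi}(t,x)|\lesssim e^{-ct}|x|^{2-n}(1+|x|)^{-N}$.*

*(c) Suppose one of the sets $E,E'$ lies in $\{|x|\le r_0\}$ and the other in $\{|x|\ge r_1\}$. If $t\le r_0$ and $r_1\ge Cr_0$ with $C$ large, then*
$$
\|K(t)*(1_{E'}h)\|_{L^q(E)}\lesssim e^{-cr_1}\|h\|_{q'}.
$$

*Proof.* (a) The representation follows from the formula for $\widehat K$, since all $\eta$-derivatives of $t(\omega(\lambda\eta)-\lambda\eta)$ are $O(t\lambda^3)$ on $[\frac14,1]$. Now rescale (4), use $\lambda\le1$ and $d\lesssim1+|t-|x||+\sqrt t$, and sum in $\lambda$.

(b) The characteristic roots have negative real parts for $z>0$. For large $|z|$ they are $-1+O(1/|z|)$ and $-z+O(1)$. Hence $|y(t,z)|\lesssim e^{-ct}/|z|$ on the discs $|z-z_0|\le cz_0$, $z_0\ge\frac14$. By Cauchy's inequalities, $e^{ct}\widehat K_{\rm hi}$ is a symbol of order $-2$, uniformly in $t$. This gives (b).

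(c) For $|\vartheta|\le1$ and $z=(\xi+i\vartheta)\cdot(\xi+i\vartheta)$ we have $|y(t,z)|\lesssim e^{Ct}(1+|\xi|)^{-2}$. This follows from Gronwall's inequality for bounded $\xi$, and from the roots for large $\xi$. Shifting the contour and using $H^1\subset L^q$, we get
$$
\|e^{\vartheta\cdot x}K(t)*h\|_q\lesssim e^{Ct}\|e^{\vartheta\cdot x}h\|_{q'}.
$$
Cover $\{|x|\ge r_1\}$ by the half-spaces $\{\pm x_i\ge r_1/\sqrt n\}$. This proves (c) when $E$ is the distant set. The other case follows by duality. ∎

In particular, $K(t)\in L^r$ for $1\le r<\frac n{n-2}$, locally uniformly in $t$. Put
$$
\mathcal KF(t)=\int_0^tK(t-s)*F(s)\,ds,\qquad v^0=\chi(t)(f+tg),\qquad u^0=v^0-\mathcal K\mathcal Lv^0.
$$
A mild solution of (1) is a solution of
$$
u=\varepsilon u^0+\mathcal K|u|^p. \tag{5}
$$
Since $K(t)\in L^1$, Picard iteration gives a unique maximal solution that is bounded on $[0,T]\times\mathbb R^n$ for each $T<T_\varepsilon$. It satisfies
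$$
\iint|u|^p\varphi+\varepsilon\int\big[(g-\Delta f)\varphi(0)-f\varphi_t(0)\big]dx=\iint u\,\mathcal L^*\varphi,\qquad \mathcal L^*=\partial_t^2-\Delta+\Delta\partial_t. \tag{6}
$$
Here $\varphi$ is any smooth function that is integrable together with its derivatives and vanishes for $t\ge T$, for some $T<T_\varepsilon$.

## 3. An energy estimate for free waves

**Lemma 4.** *Let $0<\sigma\le\tau$ and $\sigma<\rho$. Let $F\in L^2$ be supported in*
$$
\{(s,y):\ 0\le s\le t_0,\ \ |s-|y||\le\sigma,\ \ \min(s,t_0-s)\le\tau\}.
$$
*Then*
$$
\Big\|\int_0^{t_0}\cos((t_0-s)|D|)F(s)\,ds\Big\|_{L^2(|t_0-|x||\ge\rho)}\lesssim\Big(\frac{\tau\sigma}\rho\Big)^{1/2}\|F\|_{L^2}.
$$

*Proof.* By splitting and density, we may assume that $F$ is smooth and real, and that one of the following holds:

1. $F$ is supported in $s\le4\tau$. Then put $s_0=0$.
2. $t_0\ge4\tau$ and $F$ is supported in $s\ge t_0-\tau$. Then put $s_0=t_0-4\tau$.

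Let $\Box v=F$ with zero data. The function to be estimated is $v_t(t_0)$. With $r=|x|$, set
$$
t'=t+\sigma-s_0,\qquad r'=r-s_0,\qquad z=t'^2-r'^2.
$$
By finite propagation speed, $0\le r'\le t'$ on the support of $v$ for $t\le t_0$. On the support of $F$ we have $z\le Z:=20\tau\sigma$.

Let $\psi=r^mv$ and $A=-\Delta_{S^{n-1}}+m(m-1)\ge0$. Then $\psi_{tt}-\psi_{rr}+r^{-2}A\psi=r^mF$. With norms and inner products in $L^2(S^{n-1})$, define
$$
X=t'\partial_t+r'\partial_r,\qquad V=r^{-2}\langle A\psi,\psi\rangle,
$$
$$
P=\tfrac{t'}2(|\psi_t|^2+|\psi_r|^2+V)+r'\langle\psi_t,\psi_r\rangle,\qquad
Q=\tfrac{r'}2(|\psi_t|^2+|\psi_r|^2-V)+t'\langle\psi_t,\psi_r\rangle.
$$
Direct computation gives
$$
\partial_tP-\partial_rQ=\langle r^mF,X\psi\rangle+\frac{s_0}rV,
$$
$$
2(t'P+r'Q)=|X\psi|^2+|r'\psi_t+t'\psi_r|^2+zV\ge|X\psi|^2,
$$
$$
P\ge\tfrac12(t'-r')|\psi_t|^2+\tfrac12t'V.
$$
Also $Q\to0$ as $r\to0$.

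Let $\theta=1+e^{-z/Z}$ and $E(t)=\int_0^\infty\theta P\,dr$. Then
$$
E'\le\int\Big(2|r^mF||X\psi|-Z^{-1}e^{-z/Z}|X\psi|^2\Big)dr+\int\theta\frac{s_0}rV\,dr.
$$
The first integral is at most $eZ\|F(t)\|_2^2$. The second vanishes in case 1. In case 2 we have $r\ge s_0$ and $t'\ge3\tau$, so it is at most $E/\tau$, and only a time interval of length $\tau$ matters.

In both cases $E(t_0)\lesssim\tau\sigma\|F\|_{L^2}^2$. Finally, $t'-r'\ge\rho$ on the part of the support of $v(t_0)$ where $|t_0-r|\ge\rho$. ∎

## 4. The block estimate

Fix $T_*\in[1,\infty]$. For dyadic $T,\rho\ge1$ with $\sqrt T/2\le\rho\le4T$, let
$$
\Omega_{T,\rho}=\{0\le t<T_*,\ \ T\le R<2T,\ \ \rho\le d<2\rho\}.
$$
These blocks partition $[0,T_*)\times\mathbb R^n$, and $|\Omega_{T,\rho}|\lesssim T^n\rho$. Block indices always range over such pairs. Define
$$
\langle u\rangle_{T,\rho}=(T^n\rho)^{-1/q}\|u\|_{L^q(\Omega_{T,\rho})},\qquad
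[F]_{T,\rho}=(T^n\rho)^{1/q}\|F\|_{L^{q'}(\Omega_{T,\rho})},\qquad
[F]_T=\sum_\rho[F]_{T,\rho}.
$$
By Hölder's inequality, $\|F\|_{L^1(\Omega_{T,\rho})}\lesssim[F]_{T,\rho}$.

**Proposition 5.** *Let $\delta=2m/q$. For every $N$, uniformly in $T_*$,*
$$
\langle\mathcal KF\rangle_{T,\rho}\lesssim(T\rho)^{-m}\sum_S\min\Big(1,\frac\rho S\Big)^{\delta}\min\Big(1,\frac{S+T_*}T\Big)^N[F]_S.
$$

*Proof.* Let $\mathcal N$ be the norm of $\mathcal K:L^{q'}(\Omega_{S,\sigma})\to L^q(\Omega_{T,\rho})$. Put $\gamma=m-n/q$, so that $\gamma<1/q$. We must prove
$$
\mathcal N\lesssim(T\rho)^{-\gamma}(S\sigma)^{1/q}\min(1,S/\rho)^\delta\min\big(1,(S+T_*)/T\big)^N. \tag{7}
$$

**Step 1: distant blocks.** If $S\gg T$ or $T\gg S+T_*$, Lemma 3(c) gives $\mathcal N\lesssim e^{-c\max(S,T)}$, which suffices. We may therefore assume $S\lesssim T$ and omit the last factor in (7).

**Step 2: high frequencies.** Let $\Theta=\max(T/S,S/T,\rho/\sigma,\sigma/\rho)$. If $\Theta\ge4$, the two blocks are at distance $\gtrsim\Theta$. By Lemma 3(b), $R^JK_{\rm hi}\in L^{q/2}_{t,x}$ for all $J$. Young's inequality bounds the contribution of $K_{\rm hi}$ by $C_J\Theta^{-J}$. This suffices, because $\gamma<1/q$ makes the right side of (7) at least $c\Theta^{-C}$.

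**Step 3: low frequencies, $\rho\gg S$.** For $(t,x)\in\Omega_{T,\rho}$ and $(s,y)\in\Omega_{S,\sigma}$ with $s\le t$, we have $R(t-s,x-y)\approx T$ and $d(t-s,x-y)\approx\rho$. By Lemma 3(a), $K_{\rm lo}$ contributes at most $C(T\rho)^{-m}(T^n\rho)^{1/q}(S^n\sigma)^{1/q}$. This is (7).

**Step 4: low frequencies, $\rho\lesssim S\lesssim T$.** Decompose $K_{\rm lo}$ into the kernels $K_\lambda1_{\tau\le t<2\tau}$ with $\tau\in2^{\mathbb Z}$, $\tau\le2T$. If $S\ll T$, then $\rho\ll T$, so $t\approx T$ on $\Omega_{T,\rho}$. Thus
$$
\text{if }S\ll T,\text{ only }\tau\approx T\text{ contributes.} \tag{8}
$$

Each piece has $L^1\to L^\infty$ norm $\lesssim(\lambda/\tau)^m$. We show in Step 5 that its $L^2\to L^2$ norm between the two blocks is
$$
\lesssim(\tau\tau_0\rho\sigma)^{1/2}\min\big(1,(\lambda\rho)^{-1}\big),\qquad\tau_0=\min(\tau,S). \tag{9}
$$
Let $\gamma'=m(1-2/q)=\gamma+1/q$, so that $0<\gamma'<2/q$. Interpolating and summing in $\lambda$ gives the $L^{q'}\to L^q$ bound
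$$
(\tau\rho)^{-\gamma'}(\tau\tau_0\rho\sigma)^{1/q}.
$$
Sum in $\tau$, using $\gamma'<2/q$ if $S\approx T$ and (8) otherwise. The result is $C(T\rho)^{-\gamma}(S\sigma)^{1/q}$, as required.

**Step 5: proof of (9).** Let $F$ be supported in $\Omega_{S,\sigma}$. Fix $t$. Let $\Omega^t$ be the slice of $\Omega_{T,\rho}$ at time $t$, and let $I_t=\{s\in[0,2S]:\tau\le t-s<2\tau\}$. It suffices to prove
$$
\Big\|\int_{I_t}K_\lambda(t-s)*F(s)\,ds\Big\|_{L^2(\Omega^t)}\lesssim(\tau_0\rho\sigma)^{1/2}\min\big(1,(\lambda\rho)^{-1}\big)\|F\|_{L^2(I_t\times\mathbb R^n)}, \tag{10}
$$
and then to square and integrate in $t$.

The elementary trace inequality $\int_{|x|=r}|v|^2\le2\|v\|_2\|\nabla v\|_2$ shows that, for a spherical shell $E$ of width $O(\sigma)$,
$$
\|1_E(1+|D|/\lambda)^{-1}\|_{L^2\to L^2}\lesssim\min(1,\lambda\sigma)^{1/2}. \tag{11}
$$
Apply this to the target shell and its dual to the source shell. The left side of (10) is then at most
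$$
C\tau_0^{1/2}\lambda^{-1}e^{-c\tau\lambda^2}\min(1,\lambda\rho)^{1/2}\min(1,\lambda\sigma)^{1/2}\|F\|_{L^2(I_t\times\mathbb R^n)}.
$$
This proves (10) if $\lambda\rho\le1$ or $\rho\lesssim\sigma$. It also does so if $\sigma\ll\rho\le4\sqrt T$, because then $S\le4\sigma^2\ll T$, and $\tau\approx T\gtrsim\rho^2$ by (8).

There remains the case $\lambda\rho>1$, $\sigma\ll\rho$, $\rho>4\sqrt T$. Here $|t-|x||\ge\rho/2$ on $\Omega^t$. Extend $\phi_{\lambda,t-s}$ to $\mathbb R$ by $\phi(-\eta)=\overline{\phi(\eta)}$. Fourier inversion gives
$$
\widehat K_\lambda(t-s,\xi)=\lambda^{-1}\int_{\mathbb R}\beta_s(h)\cos\big((t+h-s)|\xi|\big)\,dh,
$$
where $\beta_s$ is real and $|\beta_s|+\lambda^{-1}|\beta_s'|\lesssim\lambda(1+\lambda|h|)^{-2}$. Split the integral using $\chi(8h/\rho)$.

The part containing $1-\chi(8h/\rho)$ is a multiplier of size $\lesssim\lambda^{-1}(\lambda\rho)^{-1}(1+|\xi|/\lambda)^{-1}$. Here we integrate by parts once when $|\xi|>\lambda$. By (11), it contributes at most $C\tau_0^{1/2}\lambda^{-1}(\lambda\rho)^{-1}(\lambda\sigma)^{1/2}\|F\|$, which is acceptable.

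In the other part $|h|\le\rho/8$. Put $t_0=t+h$, so that $|t_0-|x||\ge3\rho/8$ on $\Omega^t$. The function $\cos((t_0-s)|D|)F(s)$ is supported where $|t_0-|x||\le2|t_0-s|+2\sigma$. It therefore vanishes on $\Omega^t$ if $s>t_0$ or $\tau\le\rho/100$.

Otherwise $\min(s,t_0-s)\lesssim\tau_0$ and $\sigma\lesssim\tau_0$. Apply Lemma 4 to $\beta_s(h)F(s)1_{I_t\cap[0,t_0]}(s)$ and integrate in $h$. This gives $C\lambda^{-1}(\tau_0\sigma/\rho)^{1/2}\|F\|$, which is (10). ∎

We record two consequences. First, $v^0$ and $\mathcal Lv^0$ decay rapidly in $R$, so for every $N$,
$$
\langle u^0\rangle_{T,\rho}\lesssim(T\rho)^{-m}\min(1,T_*/T)^N. \tag{12}
$$
Second, let $q=p+1$. If $|F|\le|v|^{p-1}|w|$ and $\langle v\rangle_{T,\rho},\langle w\rangle_{T,\rho}\le(T\rho)^{-m}U$, then Hölder's inequality gives
$$
[F]_{T,\rho}\le T^n\rho\,(T\rho)^{-mp}U^p=T^\alpha(\rho^{-\nu}U)^p. \tag{13}
$$

## 5. Proof of Theorem 1

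Let $p_0=p_S(n)$, $q=p_0+1$ and $T_*=\infty$. In this section $\alpha,\nu,\delta$ are evaluated at $p_0$, so $\alpha=\nu=\delta>0$ by (2). With $\kappa=2/(p_0-1)$, define
$$
\|u\|_X=\|u\|_\infty+\sup_{T,\rho}(T\rho)^m\rho^{-\nu}\ell(T)^\kappa\langle u\rangle_{T,\rho},
$$
$$
\|F\|_Y=\|F\|_\infty+\sup_TT^{-\nu}\ell(T)^{1+\kappa}[F]_T.
$$

We claim that $\|\mathcal KF\|_X\lesssim\|F\|_Y$. For the weighted part, use Proposition 5 together with
$$
\sum_S\min(S,\rho)^\nu\ell(S)^{-1-\kappa}\lesssim\rho^\nu\ell(\rho)^{-\kappa}\lesssim\rho^\nu\ell(T)^{-\kappa}.
$$
The last inequality holds because $\rho\ge\sqrt T/2$. This step has no analogue for the undamped equation.

For the supremum norm, $K_{\rm hi}\in L^1_{t,x}$. Also $K_{\rm lo}\in L^q_{t,x}$, by Lemma 3(a) and $mq=n+1/p_0$. Finally,
$$
\|F\|_{q'}\le\sum_TT^{-n/q}[F]_T\lesssim\|F\|_Y,
$$
since $\nu=(n-1)/q$. This proves the claim.

For $|u|,|v|\le1$ and $p\ge p_0$ we have
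$$
\big||u|^p-|v|^p\big|\lesssim(|u|+|v|)^{p_0-1}|u-v|.
$$
For each $T$ there are $O(\ell(T))$ values of $\rho$, and $1-\kappa p_0=-1-\kappa$. Hence (13) gives, on the unit ball of $X$,
$$
\big\||u|^p-|v|^p\big\|_Y\lesssim(\|u\|_X+\|v\|_X)^{p_0-1}\|u-v\|_X.
$$
Since $v^0\in X$ and $\mathcal Lv^0\in Y$, we have $u^0\in X$. For small $\varepsilon$, the right side of (5) is therefore a contraction on a ball of radius $C\varepsilon$ in $X$. Its fixed point is a bounded global solution. ∎

## 6. Theorem 2: the lower bound

From now on $p$ is as in Theorem 2 and $q=p+1$. By (2), $\mu<\nu<\delta<m$. Fix $b$ with $\nu<b<\min(a_k,\delta)$.

Let $\tilde\varepsilon=A_0\varepsilon\le1$, where the large constant $A_0$ is chosen below. Define $T_*\ge1$ by
$$
\tilde\varepsilon^{\,p^k}T_*^{a_k-\mu}\ell(T_*)^\iota=1. \tag{14}
$$
Theorem 2 amounts to $T_\varepsilon\approx T_*$. Put
$$
B(\rho)=\sum_{j=0}^{k-1}\tilde\varepsilon^{\,p^j}\rho^{a_j},\qquad B_*(\rho)=T_*^\mu(\rho/T_*)^b,\qquad\zeta(T)=\min(1,T_*/T)^L,
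$$
with $L=L(n,p)$ large. We now use the norm
$$
\|u\|_X=\sup_{T,\rho}\frac{(T\rho)^m\langle u\rangle_{T,\rho}}{\zeta(T)\,(B(\rho)+B_*(\rho))}.
$$

Suppose $|F|\le|v|^{p-1}|w|$ with $\|v\|_X,\|w\|_X\le1$. Sum (13) over $\sqrt T/2\le\rho\le4T$. Terms with $a_j<\nu$ are dominated by $\rho\approx\sqrt T$. A term with $a_j=\nu$ produces a factor $\ell(T)$. The $B_*$ term is dominated by $\rho\approx T$. By (3),
$$
[F]_T\lesssim\zeta(T)^p\Big(\sum_{j=1}^{k-1}\tilde\varepsilon^{\,p^j}T^{a_j}+\tilde\varepsilon^{\,p^k}T^{a_k}\ell(T)^\iota+T^{\alpha-p\nu}B_*(T)^p\Big).
$$
By (14) and (2), the last two terms in the bracket equal
$$
B_*(T)\Big(\frac T{T_*}\Big)^{a_k-b}\Big(\frac{\ell(T)}{\ell(T_*)}\Big)^\iota
\qquad\text{and}\qquad
B_*(T)\Big(\frac T{T_*}\Big)^{(p-1)(b-\mu)}.
$$
Both are at most $B_*(T)$ when $T\le T_*$. For $T>T_*$, the excess is absorbed by $\zeta^{p-1}$ if $L$ is large. Thus
$$
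[F]_T\lesssim\zeta(T)\Big(\sum_{j=1}^{k-1}\tilde\varepsilon^{\,p^j}T^{a_j}+B_*(T)\Big).
$$
Every exponent $a$ of $T$ in this bracket lies in $(0,\delta)$, so $\sum_S\min(1,\rho/S)^\delta S^a\lesssim\rho^a$. Also $\zeta(S)\min(1,(S+T_*)/T)^L\lesssim\zeta(T)$. Proposition 5 therefore gives $\|\mathcal KF\|_X\le C$, with $C$ independent of $\varepsilon$ and $A_0$.

By (12), $\|\varepsilon u^0\|_X\le C/A_0$. Fix $A_0$ large. The contraction principle gives a solution of (5) on $[0,T_*)$ with $\|u\|_X\le1$. Since $L$ is large, $u\in L^q([0,T_*)\times\mathbb R^n)$.

This solution is bounded. Indeed, if $u\in L^r$ on this strip with $r\ge q$, then (5) and Young's inequality give $u\in L^{\tilde r}$, where
$$
\frac1{\tilde r}=\max\Big(0,\frac pr-\frac2{n+1}\Big).
$$
Since $\frac{p-1}q<\frac2{n+1}$, we reach $L^\infty$ in finitely many steps.

Hence $T_\varepsilon\ge T_*$. By (13), we also have
$$
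\iint_{\Omega_{S,\sigma}}|u|^p\lesssim S^\alpha\big(\sigma^{-\nu}(B(\sigma)+B_*(\sigma))\big)^p. \tag{15}
$$

## 7. Theorem 2: the upper bound

### 7.1. The travelling heat kernel

**Lemma 6.** *Fix $N$, and put*
$$
W=\Big(1+\frac{t+|x|}\rho\Big)^{-m}\Big(1+\frac{|t-|x||}\rho\Big)^{-N}.
$$
*For all large $\rho$ there is a real smooth solution of $\mathcal L^*\Phi=0$ on $[0,\rho^2]\times\mathbb R^n$ such that*
$$
|\partial_{t,x}^\beta\Phi|\lesssim_\beta\rho^{-|\beta|}W\quad\text{everywhere},\qquad\Phi\gtrsim W\quad\text{where }|t-|x||\le2\rho.
$$
*The constants do not depend on $\rho$.*

*Proof.* Let $G(s,y)=(4\pi s)^{-1/2}e^{-y^2/4s}$, and fix an integer $J>m+N$. The function $(-\partial_y)^JG$ is a Gaussian times a polynomial with positive leading coefficient. We can therefore fix $y_0$ so that
$$
H_0(t,y):=(-\partial_y)^JG\Big(1-\frac t{2\rho^2},\,y+y_0\Big)>0\qquad(y\ge-2,\ 0\le t\le\rho^2).
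$$
Define $H$ through its Fourier transform in $y$:
$$
\widehat H(t,\eta)=\chi(\eta/\rho)\,e^{it(\omega(\eta/\rho)-\eta/\rho)}\widehat H_0(t,\eta).
$$
Since $\omega$ is odd, $H$ is real. Set
$$
\Phi(t,x)=\int_{S^{n-1}}H\Big(t,\frac{t-x\cdot\vartheta}\rho\Big)d\vartheta,
$$
and define $\Phi_0$ from $H_0$ in the same way.

With $r=\eta/\rho$, the function $\Phi$ is a superposition of the exponentials $e^{-irx\cdot\vartheta+t(r^2/2+i\omega(r))}$. Each is annihilated by $\mathcal L^*$.

For $|\eta|\le\rho$ and $t\le\rho^2$, the phase $t(\omega(\eta/\rho)-\eta/\rho)$ and all its $\eta$-derivatives are $O(\rho^{-1}(1+|\eta|)^3)$. Consequently, each of $\rho^{|\beta|}\partial^\beta\Phi$ and $\rho(\Phi-\Phi_0)$ has the form
$$
\int_{S^{n-1}}\int_{\mathbb R}e^{i\eta(t-x\cdot\vartheta)/\rho}\,\eta^Jh_{t,\rho}(\eta)\,d\eta\,d\vartheta,
$$
with $h_{t,\rho}$ in a bounded subset of the Schwartz space. Decompose into $|\eta|\approx\lambda\in2^{\mathbb Z}$ and apply (4) in polar coordinates. The integral is bounded by
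$$
CW\sum_\lambda\min(\lambda,\lambda^{-1})^J\min(1,\lambda)^{-m-N}\lesssim W.
$$
This proves the upper bounds, and shows that $|\Phi-\Phi_0|\lesssim W/\rho$.

Now let $|t-|x||\le2\rho$. Then $(t-x\cdot\vartheta)/\rho\ge-2$ for every $\vartheta$. This quantity is at most $3$ on the cap $\{|x|-x\cdot\vartheta\le\rho\}$, whose measure is $\gtrsim(1+|x|/\rho)^{-m}$. Hence $\Phi_0\gtrsim W$, and so $\Phi\gtrsim W$ for large $\rho$. ∎

### 7.2. Preliminary bounds

Fix $\Lambda\ge1$, put $T=\Lambda T_*$, and suppose that $T_\varepsilon>2T$ along a sequence $\varepsilon\to0$. We shall show that $\Lambda\le C(n,p,f,g)$, which proves the upper bound.

Constants below are independent of $\Lambda$ unless marked, and $o(\cdot)$ refers to $\varepsilon\to0$ with $\Lambda$ fixed. Since $A_0$ is now fixed, $\tilde\varepsilon\approx\varepsilon$.

In (6), take $\varphi=\chi(t/2T)^l(1+|x|^2/T^2)^{-(n+1)/2}$ with an integer $l\ge2p'$. The data term is positive for large $T$, because $\int g>0$. By Hölder's inequality, the right side is at most $CT^{-2+(n+1)/p'}(\iint|u|^p\varphi)^{1/p}$. Hence
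$$
\int_0^T\!\!\int|u|^p(1+|x|/T)^{-n-1}\,dx\,dt\lesssim T^{n+1-2p'}=T^\mu. \tag{16}
$$

We next collect properties of $B$. The function $\rho^{-\nu}B(\rho)$ is nonincreasing, and (3) gives
$$
\tau^\alpha\big(\tau^{-\nu/2}B(\sqrt\tau)\big)^p\approx\sum_{j=1}^k\varepsilon^{p^j}\tau^{a_j}. \tag{17}
$$
The numbers $\kappa_j=p^{-j}(a_j-\mu)$ satisfy $\kappa_{j+1}-\kappa_j=\frac12p^{-j}(\nu-a_j)\ge0$ for $j<k$, and $\kappa_k>0$. By (14), $\varepsilon\tau^{\kappa_j}\le\varepsilon T^{\kappa_k}\lesssim_\Lambda1$ for $1\le\tau\le T$ and $j\le k$. So the quantity in (17) is $\lesssim_\Lambda\tau^\mu$. Since $\alpha-\mu=p(\nu-\mu)$, we obtain
$$
\tau^{\nu-\mu}\rho^{-\nu}B(\rho)\lesssim_\Lambda1\qquad(1\le\tau\le T,\ \rho\ge\sqrt\tau). \tag{18}
$$

Let $\rho_*=T^{1/2}$ if $\iota=0$, and $\rho_*=T^{3/4}$ if $\iota=1$. The last term of $B$ gives
$$
T^\alpha(\rho^{-\nu}B(\rho))^p\gtrsim\varepsilon^{p^k}T^{a_k}\qquad(\rho\le\rho_*). \tag{19}
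$$
With (14), this yields $B(\rho)\gtrsim T^\mu(\rho/T)^\nu/\ell(T)$. Since $m>b>\nu$, it follows that
$$
B_*(\rho)+T^\mu(\rho/T)^m=o(B(\rho))\qquad\text{uniformly for }1\le\rho\le\rho_*. \tag{20}
$$

Finally, fix $c_0=c_0(n,p)>0$ so small that, for small $\varepsilon$,
$$
\varepsilon^{-2c_0}\le T\le\varepsilon^{-1/c_0},\qquad B(\rho)\lesssim\varepsilon\quad\text{for }1\le\rho\le\varepsilon^{-2c_0}. \tag{21}
$$

### 7.3. The recursion

Define
$$
M(\rho)=\varepsilon+\int_0^\rho\!\!\int_{|x|\le2\rho}|u|^p,\qquad
I(\rho,\tau)=\int_0^\tau\!\!\int_{|x|\le2\tau}|u|^pw_\rho,
$$
where
$$
w_\rho=\min\Big(\frac{|t-|x||}\rho,\frac\rho{|t-|x||}\Big)^{(p-1)/2}\le1.
$$

**Lemma 7.** *Uniformly for $\varepsilon^{-c_0}\le\rho\le\rho_*$ and $\rho^{4/3}\le\tau\le\min(\rho^2,T)$,*
$$
M(\rho)\le C\rho^\nu\big(\tau^{-\alpha}I(\rho,\tau)\big)^{1/p}+o(B(\rho)).
$$

*Proof.* Take $\Phi$ from Lemma 6 with $N=N(n,p)$ large, and put $\varphi=\chi(t/\tau)\Phi$ in (6). The data term is
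$$
\varepsilon\Big(\Phi(0,0)\int g+O(\rho^{-1})\Big)\gtrsim\varepsilon.
$$
We have $\varphi\gtrsim1$ on the region defining $M(\rho)$, and $\varphi\ge0$ where $|t-|x||\le2\rho$. Since $\mathcal L^*\Phi=0$, we also have $|\mathcal L^*\varphi|\lesssim(\rho\tau)^{-1}W1_{\tau/2\le t\le\tau}$. Hence
$$
M(\rho)\lesssim\frac1{\rho\tau}\int_{\tau/2}^\tau\!\int|u|W+\int_0^\tau\!\!\int_{|t-|x||>2\rho}|u|^pW. \tag{22}
$$

*Both terms, on $|x|>2\tau$.* Here $W\lesssim(\rho/|x|)^N\le|x|^{-N/4}$. By $|u|\le1+|u|^p$ and (16), the contribution is $\lesssim\tau^{n+1-N/4}(T+T^\mu)$. By (21) this is $o(\varepsilon)$ if $N$ is large, and $\varepsilon\lesssim B(\rho)$.

*The first term, on $|x|\le2\tau$.* The weight $w_\rho^{-p'/p}$ has only an inverse square root singularity on the cone. Hölder's inequality therefore gives the bound
$$
C(\rho\tau)^{-1}(\rho/\tau)^m(\tau^n\rho)^{1/p'}I(\rho,\tau)^{1/p}=C\rho^\nu\big(\tau^{-\alpha}I(\rho,\tau)\big)^{1/p}.
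$$

*The second term, on $|x|\le2\tau$, $t\ge T_*$.* Here $W\lesssim_\Lambda(\rho/T)^m$. The contribution is $o(B(\rho))$ by (16) and (20).

*The second term, on $|x|\le2\tau$, $t<T_*$.* Here $\sqrt R\le2\rho<|t-|x||$, so $d\approx|t-|x||$. The region is covered by blocks $\Omega_{S,\sigma}$ with $\rho\le\sigma\lesssim S\lesssim\tau$. On its intersection with such a block, $W\lesssim(\rho/S)^m(\rho/\sigma)^N$.

By (20), $B(\sigma)+B_*(\sigma)\lesssim B(\rho)(\sigma/\rho)^b$. Apply (15) and sum in $\sigma$. The contribution is at most a constant times
$$
\sum_{\rho\lesssim S\lesssim\tau}\Big(\frac\rho S\Big)^mS^\alpha(\rho^{-\nu}B(\rho))^p
=B(\rho)\sum_{\rho\lesssim S\lesssim\tau}\Big(\frac\rho S\Big)^{1/p}\big(S^{\nu-\mu}\rho^{-\nu}B(\rho)\big)^{p-1}.
$$
By (18), the last sum is $\lesssim_\Lambda\sum_S(\rho/S)^{1/p}(S/\tau)^\Gamma$. This is $o(1)$, because $\Gamma>0$ and $\tau/\rho\to\infty$. ∎

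In particular, in the range of Lemma 7,
$$
M(\rho)\gtrsim B(\rho)\quad\Longrightarrow\quad I(\rho,\tau)\gtrsim\tau^\alpha(\rho^{-\nu}B(\rho))^p. \tag{23}
$$

### 7.4. Conclusion

We claim that $M(\rho)\gtrsim B(\rho)$ for $1\le\rho\le\rho_*$. For $\rho\le\varepsilon^{-2c_0}$ this follows from (21). Suppose it holds at some $\rho\ge\varepsilon^{-c_0}$ with $\rho^2\le\rho_*$. Then (23) and (17) give
$$
M(\rho^2)\ge\varepsilon+I(\rho,\rho^2)\gtrsim B(\rho^2).
$$
By (21), the number of squarings needed to cover $[1,\rho_*]$ depends only on $c_0$. The claim follows, with a constant independent of $\Lambda$.

Now take $\tau=T$ and $\rho=2^i\sqrt T\le\rho_*$, $i=0,1,2,\dots$. There are $\approx\ell(T)^\iota$ such values of $\rho$. For each of them, (23) and (19) give
$$
I(\rho,T)\gtrsim\varepsilon^{p^k}T^{a_k}.
$$
The corresponding weights satisfy $\sum_\rho w_\rho\lesssim1$. Summing and using (16), we find
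$$
\varepsilon^{p^k}T^{a_k}\ell(T)^\iota\lesssim T^\mu.
$$
By (14), this implies $\Lambda^{a_k-\mu}\lesssim1$. Since $a_k>\mu$, $\Lambda$ is bounded by a constant depending only on $n,p,f,g$. Thus $T_\varepsilon\lesssim T_*$ for all small $\varepsilon$, and Theorem 2 is proved. ∎
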